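\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\FZ}{\mathbb{Z}}
\newcommand{\FR}{\mathbb{R}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\bbe}{\mathbf{e}}

\title{Strong equidistribution of generalized Dedekind sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jun and Lee proved that $R(i,j)q^{i+j-2}s_{ij}(p,q)$ is equidistributed modulo $1$, where $s_{ij}$ is a generalized Dedekind sum of even weight and $R(i,j)$ is a particular integer. We replace $R(i,j)$ by an arbitrary nonzero real number. More generally, $rq^\kappa s_{ij}(p,q)$ is equidistributed for all real $r\neq0$ and $\kappa>\min(i,j)-1$, unless it is rational with bounded denominator, and this threshold for $\kappa$ is sharp. Above the threshold, equidistribution holds for almost every single $q$, jointly for the sums of one weight, and with a power saving if $\kappa$ is not an integer $\ge i+j-1$. We also find the least integer that can replace $R(i,j)$ in the integrality theorem of Jun and Lee.
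\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

For coprime integers $p,q$ with $q>0$, the classical Dedekind sum is
$$
s(p,q)=\sum_{k=0}^{q-1}\bar B_1\Big(\frac kq\Big)\bar B_1\Big(\frac{pk}q\Big).
$$
If $pp'\equiv1\pmod q$, then $12s(p,q)-(p+p')/q$ is an integer (\cite{RG}). Hence the Weyl sums of $12s(p,q)$ are Kloosterman sums, and $12s(p,q)$ is equidistributed modulo $1$. The factor $12$ is not needed for the conclusion. Using automorphic forms of real weight, Vardi (\cite{Vardi}) proved that $rs(p,q)$ is equidistributed for every real $r\ne0$. Myerson (\cite{Myerson}) extended this to the points $(p/q,rs(p,q))$, and Banks and Shparlinski (\cite{BS}) studied $p,q$ in more general sets.

We are concerned with the sums of Apostol and Carlitz (\cite{Apostol}, \cite{Carlitz}),
$$
s_{ij}(p,q)=\sum_{k=0}^{q-1}\bar B_i\Big(\frac kq\Big)\bar B_j\Big(\frac{pk}q\Big),\qquad i,j\ge1 .
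$$
They vanish if the weight $N=i+j$ is odd, so $N$ is always even below. Jun and Lee (\cite{JL}) found an explicit integer $R(i,j)$ whose product with
\begin{equation}\label{Phi}
\Phi_{ij}(p,p',q):=q^{N-2}s_{ij}(p,q)-\frac{B_N}{N}\cdot\frac{ip^j+jp'^{\,i}}{q}
\end{equation}
is always an integer. From this and a bound of Weil type they deduced that $R(i,j)q^{N-2}s_{ij}(p,q)$ is equidistributed modulo $1$. Later papers add the coordinate $p/q$ (\cite{LJC}; see also \cite{CJLL}) and treat higher dimensions (\cite{CJL}). That method needs a multiplier which clears the denominator of $\Phi_{ij}$. As is remarked in \cite{LJC}, much more is known for the classical sum.

The aim of this article is to remove the restrictions on both the multiplier and the power of $q$. Equidistribution refers to the reduced fractions $p/q\in[0,1)$ with $q\le X$, as $X\to\infty$.

\begin{thm}[main theorem]\label{main}
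Let $N=i+j$ be even and put $\kappa_0=\min(i,j)-1$. Let $\kappa$ and $r\neq0$ be real.
\begin{enumerate}
\item Suppose that $\kappa>\kappa_0$, or that $\kappa=\kappa_0$ and $i=j$. Then $rq^\kappa s_{ij}(p,q)$ is equidistributed modulo $1$, except when $r$ is rational and $\kappa$ is an integer $\ge N-1$. In the exceptional case it takes finitely many values modulo $1$.
\item If $\kappa<\kappa_0$, equidistribution fails for every $r$. If $\kappa=\kappa_0$ and $i\ne j$, it fails for all sufficiently small $|r|$.
\end{enumerate}
In particular, $rq^{N-2}s_{ij}(p,q)$ is equidistributed for every real $r\neq0$.
\end{thm}

The case $i=j=1$, $\kappa=0$ is Vardi's theorem, which we quote. For $\kappa>\kappa_0$ we prove a stronger statement about single denominators.

\begin{thm}\label{single}
Let $N$ be even and $\kappa$ real. Let $I$ be a set of pairs $(i,j)$ of positive integers with $i+j=N$ and $\min(i,j)-1<\kappa$, and let $r_{ij}$ be nonzero real numbers. Denote by $D(q)$ the discrepancy modulo $1$ of the $\varphi(q)$ points
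$$
\Big(\frac pq,\ \frac{p'}q,\ \big(r_{ij}q^\kappa s_{ij}(p,q)\big)_{(i,j)\in I}\Big),\qquad p\in(\FZ/q\FZ)^* .
$$
\begin{enumerate}
\item If $\kappa$ is not an integer $\ge N-1$, there is $\delta=\delta(N,\kappa)>0$ such that
$$
\sum_{q\le X}\varphi(q)D(q)\ll X^{2-\delta}.
$$
\item If $\kappa$ is an integer $\ge N-1$ and every $r_{ij}$ is irrational, this sum is $o(X^2)$.
\end{enumerate}
\end{thm}

In case (1) it follows that $D(q)\le q^{-\delta/3}$ for all but $O(X^{1-\delta/3})$ of the $q\le X$, hence also for almost all primes $q$. For $N\ge4$ and $\kappa=N-2$ this applies to all $N-1$ sums of weight $N$ at once, with no Diophantine condition on the $r_{ij}$. Limit laws on the real line have recently been proved with a fixed denominator (\cite{ES}, \cite{KL}). They are on a scale tending to infinity and do not determine the distribution modulo $1$.

One step of our proof uses the integrality theorem of \cite{JL}, which we obtain with the best possible constant.

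\begin{thm}\label{integral}
Let $R_{ij}$ be the least common denominator of $B_iB_j$ and $\gcd(i,j)B_N/N$. An integer $R$ satisfies $R\,\Phi_{ij}(p,p',q)\in\FZ$ for all $q\ge1$ and all $p,p'$ with $pp'\equiv1\pmod q$ if and only if $R_{ij}$ divides $R$.
\end{thm}

For example, $R_{11}=12$ and $R_{33}=84$, whereas $R(3,3)=1680$. For related $\ell$-adic properties of $s_{ij}$ see Kudo (\cite{Kudo}). The integrality of the higher Rademacher symbols, which are particular combinations of the $s_{ij}$, was proved by O'Sullivan (\cite{OS}).

The idea of the proof of Thm.~\ref{single} is as follows. As in \cite{JL}, we start from the cocycle property of the Todd series, but we subdivide the cone only once, along a Farey neighbour $a/c$ of $p/q$. Then $q=cm+dn$, and the phase splits into a part that is smooth in $d$ and a part that is smooth in $m$. Differencing in $d$ removes the first part, and the second is summed over $m$ by van der Corput's method. For $\kappa=N-2$ the oscillation comes from the Laurent polynomial in \eqref{Phi}, evaluated at the real number $-n/c$ instead of at a residue class.

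Two questions are not settled here. We do not prove that $D(q)\to0$ along all $q$ without exception, and we do not decide the case $\kappa=\kappa_0$, $i\ne j$ for large $|r|$. Also, our $\delta$ is far smaller than the saving which Weil's bound gives for the special multipliers of \cite{JL}.

Sec.~2 proves Thm.~\ref{integral}. Sec.~3 derives the three term relation that we need. In Sec.~4 we bound the exponential sums and prove Thm.~\ref{single}. Sec.~5 treats $\kappa\le\kappa_0$ and completes the proof of the main theorem.

\begin{center}
\bf Notations and convention
\end{center}

\begin{itemize}
\item $\bbe(x)=\exp(2\pi\sqrt{-1}\,x)$, and $\|x\|$ is the distance from $x$ to $\FZ$.
\item A star restricts a sum to reduced residues. A prime on a numerator denotes its inverse modulo the denominator.
\item $B_n(x)$ is the Bernoulli polynomial and $B_n=B_n(0)$. We put $\bar B_n(x)=B_n(x-[x])$, except that $\bar B_1$ vanishes on $\FZ$. Recall that $\sum_{k=0}^{q-1}B_n(k/q)=q^{1-n}B_n$.
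\item $S_{ij}(p,q)=q^{N-2}s_{ij}(p,q)$. We allow a zero index, so that $S_{N0}=S_{0N}=B_N/q$. Note that $S_{ij}(p,q)=S_{ji}(p',q)$.
\item $\epsilon_2=1/4$, and $\epsilon_N=0$ for $N\ge4$. If $k^*\in[0,q)$ is the residue of $pk$, then inspection of the term $k=0$ gives
\begin{equation}\label{poly}
q^{N-2}\sum_{k=0}^{q-1}B_i(k/q)B_j(k^*/q)=S_{ij}(p,q)+\epsilon_N\qquad(i,j\ge1).
\end{equation}
\end{itemize}

\section{Integrality of generalized Dedekind sums}

We work at one prime $\ell$ at a time. By the theorem of von Staudt and Clausen, $\ell B_n\in\FZ_\ell$ for all $n$, and $6$ divides the denominator of $B_n$ for even $n\ge2$. It follows that $12\mid R_{ij}$: use $B_iB_j$ if $i,j$ are even, and the evenness of $N/\gcd(i,j)$ if they are odd.

\subsection{Two local congruences}

\begin{lem}\label{away}
If $\ell\nmid q$, then $S_{ij}(p,q)+\epsilon_N\equiv B_iB_j(q^{i-1}+q^{j-1}-q^{N-1})\pmod{\FZ_\ell}$.
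\end{lem}

\begin{proof}
The polynomial $B_n(x)-B_n$ takes integer values at positive integers, so it maps $\FZ_\ell$ into $\FZ_\ell$. Thus $\sum_k(B_i(k/q)-B_i)(B_j(k^*/q)-B_j)\in\FZ_\ell$. Expand the product and use \eqref{poly}.
\end{proof}

The next argument is modelled on the usual proof of Voronoi's congruence.

\begin{lem}\label{at}
If $\ell\mid q$, then $S_{ij}(p,q)\equiv\dfrac{B_N}{Nq}(ip^j+jp^{-i})\pmod{\frac1{12}\FZ_\ell}$.
\end{lem}

\begin{proof}
Put $b_n(x)=q^nB_n(x/q)=\sum_a\binom naB_aq^ax^{n-a}$. Let $x,y$ be integers with $y=p(x+z)$ and $z\in q\FZ_\ell$. In this proof $\equiv$ is taken modulo $\frac{q^2}{12}\FZ_\ell$.

We have $q^{a+b}B_aB_b\equiv0$ for $a+b\ge2$. This follows from $12B_aB_b\in\FZ$ if $a+b\le3$, and from $qB_a,qB_b\in\FZ_\ell$ otherwise. Next, $q^a/a\equiv0$ and $q^aB_a/a\equiv0$ for $a\ge2$. This is checked directly for $a\le4$, and follows from $v_\ell(a)\le a-3$ for $a\ge5$. Since $\frac1N\binom Na=\frac1a\binom{N-1}{a-1}$, we obtain
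\begin{align*}
b_i(x)b_j(y)&\equiv x^iy^j-\frac q2\big(ix^{i-1}y^j+jx^iy^{j-1}\big),\\
\frac{ip^jb_N(x)+jp^{-i}b_N(y)}N&\equiv\frac{ip^jx^N+jp^{-i}y^N}N-\frac q2\big(ip^jx^{N-1}+jp^{-i}y^{N-1}\big).
\end{align*}
Both brackets lie in $(ip^j+jp^{j-1})x^{N-1}+q\FZ_\ell$. The first terms on the right differ by
$$
p^j\sum_{a\ge2}\bigg(\binom ja-\frac ja\binom{N-1}{a-1}\bigg)x^{N-a}z^a\equiv0 .
$$
So the two left sides are congruent. Take $(x,y)=(k,k^*)$, sum over $0\le k<q$ using $\sum_kb_N(k)=qB_N$, and divide by $q^2$.
\end{proof}

\subsection{Proof of Thm.~\ref{integral}}
The numbers $B_iB_j$, $iB_N/N$, $jB_N/N$ and $1/12$ lie in $R_{ij}^{-1}\FZ$. For $\ell\mid q$ we have $p^{-i}-p'^{\,i}\in q\FZ_\ell$. Hence the two lemmas give $R_{ij}\Phi_{ij}\in\FZ_\ell$ for every $\ell$.

Conversely, suppose that $R\,\Phi_{ij}$ is always an integer. Take any $q\equiv1\pmod{R_{ij}}$. For $\ell\mid R_{ij}$, Lemma~\ref{away} gives
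$$
\Phi_{ij}(p,p',q)\equiv B_iB_j-\epsilon_N-\frac{B_N}N(ip^j+jp'^{\,i})\pmod{\FZ_\ell}.
$$
The residues of $p$ and $p'$ modulo $R_{ij}$ can be prescribed freely. The choices $(0,0)$, $(1,0)$, $(0,1)$ show that $R(B_iB_j-\epsilon_N)$, $RiB_N/N$ and $RjB_N/N$ lie in $\FZ_\ell$. Thus $R_{ij}\mid R$. For $N=2$ we use here that $B_2/2=1/12$. \qed

\section{Todd series and a three term relation}

The following relation is a form of the cocycle property of the Todd series (\cite{GP}, \cite{JL}). Three term relations go back to Rademacher for $N=2$; see \cite{HWZ} for general weight. We include a proof because the exact coefficients matter to us.

Let $a/c>p/q$ be reduced fractions with $c,q>0$. Choose $b,d$ with $ad-bc=1$ and define coprime integers $m,n$ by
\begin{equation}\label{mn}
p=am+bn,\qquad q=cm+dn .
\end{equation}
Then $n=aq-cp>0$, and $m$ is characterized modulo $n$ by $(p,q)\equiv m(a,c)\pmod n$. Multiplying $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}m&*\\n&m'\end{smallmatrix}\right)\in\SL_2(\FZ)$ shows that $(qm'-c)/n$ is an inverse of $p$ modulo $q$. Therefore
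\begin{equation}\label{linear}
\frac pq=\frac ac-\frac n{cq},\qquad \frac{p'}q\equiv\frac{m'}n-\frac c{nq}\pmod 1 .
\end{equation}

\begin{prop}\label{three}
For $i,j\ge1$ with $N=i+j$ even,
\begin{align*}
S_{ij}(p,q)={}&\sum_{t=0}^j\frac i{N-t}\binom jtS_{N-t,t}(a,c)\Big(-\frac nc\Big)^{j-t}\Big(\frac qc\Big)^{t-1}\\
&+\sum_{t=0}^i\frac j{N-t}\binom itS_{t,N-t}(m,n)\Big(-\frac cn\Big)^{i-t}\Big(\frac qn\Big)^{t-1}
-\frac{B_N\,q^{N-1}}{\binom Ni n^ic^j}+\epsilon_N .
\end{align*}
\end{prop}

\begin{proof}
Put $u=(1,0)$, $w=(a,c)$, $v=(p,q)$, so that $qw=nu+cv$. Let $z=xu+yv$ with $x,y<0$. The sum of $e^{\xi\cdot z}$ over $\xi\in\FZ^2$ with $\xi\cdot u\ge0$ and $\xi\cdot v\ge0$ is
$$
G_{pq}(x,y)=\sum_{k=0}^{q-1}\frac{e^{kx+k^*y}}{(1-e^{qx})(1-e^{qy})}.
$$
Up to the signs of the variables, this is the normalized Todd series. By \eqref{poly}, its homogeneous part of degree $N-2$ is
\begin{equation}\label{homog}
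\epsilon_N+\sum_{t=0}^NS_{N-t,t}(p,q)\frac{x^{N-t-1}y^{t-1}}{(N-t)!\,t!}.
\end{equation}
The set $\{\xi\cdot u\ge0,\ \xi\cdot w\ge0\}$ is the disjoint union of $\{\xi\cdot u\ge0,\ \xi\cdot v\ge0\}$ and $\{\xi\cdot w\ge0,\ \xi\cdot v<0\}$. The three sums of $e^{\xi\cdot z}$ converge when $-z$ is interior to the cone spanned by $u,w$. Summing geometric series, the last is $-G_{mn}$ evaluated at the coordinates of $z$ in the basis $w,v$. Thus, as meromorphic functions,
$$
G_{pq}(x,y)=G_{ac}\Big(x-\frac{ny}c,\frac{qy}c\Big)+G_{mn}\Big(\frac{qx}n,y-\frac{cx}n\Big).
$$
Insert \eqref{homog}. The two terms with a pole along $cx=ny$ add up to
$$
\frac{B_Nq^{N-1}}{N!}\cdot\frac{(y/c)^{N-1}-(x/n)^{N-1}}{cx-ny}
=-\frac{B_Nq^{N-1}}{N!}\sum_{t=1}^{N-1}\frac{x^{N-t-1}y^{t-1}}{n^{N-t}c^t}.
$$
Now compare the coefficients of $x^{i-1}y^{j-1}$ and multiply by $i!\,j!$.
\end{proof}

\section{Bounds for exponential sums of generalized Dedekind sums}

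Fix an even $N$, an integer $1\le J\le N-1$ and a real $\lambda$ such that
$$
\zeta:=\lambda+J-1>0 .
$$
Abbreviate $S_{N-j,j}$ to $S_j$. For real $r_1,\dots,r_J$ with $r_J\ne0$ and integers $u,v$, put
$$
F(p,q)=q^\lambda\sum_{j=1}^Jr_jS_j(p,q)+\frac{up+vp'}q,\qquad K(q)=\sums_{p\bmod q}\bbe(F(p,q)).
$$

\begin{thm}\label{bound}
\begin{enumerate}
\item If $\lambda$ is not a positive integer, there is $\delta=\delta(N,\lambda)>0$ such that $\sum_{q\le X}|K(q)|\ll X^{2-\delta}$, uniformly for $|r_j|,|r_J|^{-1},|u|,|v|\le X^\delta$.
\item If $\lambda$ is a positive integer and $r_J$ is irrational, then $\sum_{q\le X}|K(q)|=o(X^2)$ for each fixed $F$.
\end{enumerate}
\end{thm}

The proof uses an integer $k\ge N$, a large integer $H\le X^{1/3}$, and
$$
L=H^{2^{-k}/30},\qquad T=[H^{1/2}],\qquad V=XL/H .
$$
We assume $|r_j|,|r_J|^{-1},|u|,|v|\le L$. In case (1) we take $H=[X^\eta]$ with a small $\eta=\eta(N,\lambda)>0$. In case (2) we let $X\to\infty$ with $H$ fixed. If $\lambda$ is a nonnegative integer we put $k=N+\lambda$. Otherwise $k$ is chosen after $\eta$.

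Implied constants may depend on $N,\lambda,k$. However, \emph{the exponent in $H^{O(1)}$ is always bounded in terms of $N$ and $\lambda$ only}. This is what allows us to choose $\eta$ before $k$.

\subsection{Removal of the absolute values}
We average over $p\mapsto\ell p$, in the manner of the Daboussi--K\'atai criterion. Let $\mathcal L$ be the set of primes in $(L,2L]$. Since $\ell\nmid q$ permutes the reduced residues modulo $q$,
$$
|\mathcal L|\,|K(q)|\le\sums_{p\bmod q}\Big|\sum_{\ell\in\mathcal L,\ \ell\nmid q}\bbe(F(\ell p,q))\Big|+q\,\#\{\ell\in\mathcal L:\ell\mid q\}.
$$
Summation over $q$ and Cauchy's inequality give
\begin{equation}\label{amplify}
\Big(X^{-2}\sum_{q\le X}|K(q)|\Big)^2\ll\frac{\log L}L+X^{-2}\max_{\ell_1\ne\ell_2\in\mathcal L}|\Sigma|,
\end{equation}
where, with $M=\ell_1\ell_2\le4L^2$,
$$
\Sigma=\sum_{\substack{q\le X\\(q,M)=1}}\ \sums_{p\bmod q}\bbe\big(F(\ell_1p,q)-F(\ell_2p,q)\big).
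$$
We fix $\ell_1\neq\ell_2$ from now on.

\subsection{Farey dissection}
Apart from $O(H^2)$ fractions, each $p/q\in[0,1)$ lies strictly between two consecutive Farey fractions $b/d<a/c$ of order $H$. These arcs correspond bijectively to the coprime pairs $(c,d)$ with $c,d\le H<c+d$. By \eqref{mn}, the fractions inside an arc correspond to the coprime pairs $m,n\ge1$.

An arc contains at most $X^2/(cd)\le X^2H^{-1}(c^{-1}+d^{-1})$ fractions with $q\le X$. For given $c$ there are at most $c$ values of $d$, so a single value of $c$ accounts for $O(X^2H^{-1}\log H)$ fractions. The same holds for $d$.

Call an arc $(c,d)$ \emph{admissible} if $c,d\ge H/L$ and $(c,M)=1$. The other arcs contribute $O(X^2L^{-1}\log H)$ to $\Sigma$. On admissible arcs $m,n\le V$, and the terms with $n<V/L^3$ contribute $O(H^2V^2/L^3)=O(X^2/L)$. In the remaining terms
\begin{equation}\label{ranges}
X/H^2\le V/L^3\le n\le V,\qquad X/L^3\le nH/L\le q\le X .
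\end{equation}

Fix $c$, $n$ and the class $d_0$ of $d$ modulo $M$. The conditions $(m,n)=1$ and $(q,M)=1$ then involve $m$ only. For $\ell=\ell_1,\ell_2$ we apply Prop.~\ref{three} and \eqref{linear} to the reduced fractions $\ell a/c>\ell p/q$. This replaces $n$ by $\ell n$, and $m$ by $m+ne$ where $ce\equiv d_0\pmod\ell$. Neither depends on $d$. By \eqref{ranges}, the terms $u\ell n/(cq)$ and $vc/(\ell nq)$ are $O(1/H)$. Hence, modulo $1$,
\begin{equation}\label{split}
F(\ell_1p,q)-F(\ell_2p,q)\equiv\phi_m(d)+\beta_m+q^\lambda P_m(q)+O(1/H).
\end{equation}
Here the number $\beta_m$ and the polynomial $P_m$ do not depend on $d$, and $\deg P_m\le N-1$. The first term is
$$
\phi_m(d)=\frac{u(\ell_1-\ell_2)a}c+\rho q^{\lambda-1}+\sum_{t=1}^JA_t(d)q^{\lambda+t-1},\qquad q=cm+dn,
$$
where $ad\equiv1\pmod c$ and
\begin{align*}
A_t(d)&=\sum_{j=t}^Jr_j\frac{N-j}{N-t}\binom jt(-n)^{j-t}c^{1-j}Z_{jt}(d),\\
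Z_{jt}(d)&=\ell_1^{j-t}S_t(\ell_1a,c)-\ell_2^{j-t}S_t(\ell_2a,c),\\
\rho&=\frac{B_N}N\sum_{j=1}^Jr_j\Big\{(N-j)(\ell_1^j-\ell_2^j)\Big(-\frac nc\Big)^j+j(\ell_1^{j-N}-\ell_2^{j-N})\Big(-\frac cn\Big)^{N-j}\Big\}.
\end{align*}
The number $\rho$ collects the terms $t=0$ of both sums in Prop.~\ref{three}. The trivial bound $S_{ij}(p,q)\ll q^{N-1}$ shows that $\rho$ and the coefficients of $P_m$ are $O(X^{2N})$, and that $Z_{jt}\ll H^{O(1)}$. Note that $\phi_m(d)$ is defined for every $m\ge1$, without any coprimality condition on $m$.

\subsection{Differencing}
Let $h$ run over the vectors in $\FZ^k$ with all coordinates in $(-T,T)$. Give them the weights $w(h)=\prod_{e=1}^k(T-|h_e|)/T^2$, which have sum $1$ and are at most $T^{-k}$. For $\omega\in\{0,1\}^k$ and a function $\phi$ of $d$, put
$$
d_\omega=d+M\,\omega\cdot h,\qquad \Delta\phi(d)=\sum_\omega(-1)^{|\omega|}\phi(d_\omega).
$$

\begin{lem}[Weyl--van der Corput]\label{weyl}
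For a set $\mathcal D$ of integers in $[1,H]$ and a real function $\phi$ on $\mathcal D$,
$$
\Big|\frac1H\sum_{d\in\mathcal D}\bbe(\phi(d))\Big|^{2^k}\ll U(\mathcal D,\phi):=\frac1H\sum_hw(h)\sum_{d:\ \text{all }d_\omega\in\mathcal D}\bbe(\Delta\phi(d)),
$$
and $U(\mathcal D,\phi)\ge0$.
\end{lem}

\begin{proof}
Let $\psi=\bbe(\phi)$ on $\mathcal D$ and $\psi=0$ elsewhere. Write the sum as $\sum_dT^{-1}\sum_{y=1}^T\psi(d+My)$. Here $d$ takes at most $2H$ values, and Cauchy's inequality gives the case $k=1$. Iterate, using Cauchy's inequality for the weights $w$.
\end{proof}

We apply this to the set $\mathcal D_m$ of $d\equiv d_0\pmod M$ for which $(c,d)$ is admissible and $cm+dn\le X$. When all $d_\omega$ lie in $\mathcal D_m$, we claim that
\begin{equation}\label{kill}
\Delta\big(q^\lambda P_m(q)\big)\ll X^{-1},\qquad\text{and}\qquad\Delta(\rho q^{\lambda-1})\ll X^{-1}\quad\text{if }\lambda\neq0 .
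\end{equation}
If $\lambda$ is a nonnegative integer these differences vanish, since $k=N+\lambda$. Otherwise, each step changes $q$ by at most $MnT\le H^{-1/3}\cdot nH/L$. By \eqref{ranges} this gives $\Delta(q^\theta)\ll_\theta X^{|\theta|}H^{-k/3}$. So \eqref{kill} holds once $k$ is large in terms of $N,\lambda,\eta$, and we fix such a $k$.

By \eqref{kill}, the terms $\beta_m+q^\lambda P_m(q)$ of \eqref{split} change $U(\mathcal D_m,\phi_m)$ by $O(1/X)$. Since $U(\mathcal D_m,\phi_m)\ge0$, we may then sum over all $m\le V$. H\"older's inequality over the at most $MHV^2$ quadruples $(c,n,d_0,m)$, together with $MH^2V^2\ll L^4X^2$, yields
\begin{equation}\label{reduction}
\frac{|\Sigma|}{X^2}\ll\frac{\log H}L+L^4\bigg(\frac1X+\frac1{H^2T^kV^2}\sum_{c,d,h}\ \sum_{V/L^3\le n\le V}|W|\bigg)^{2^{-k}}.
\end{equation}
Here $(c,d,h)$ runs over the triples for which every $(c,d_\omega)$ is admissible. With $\tau_\omega=Mn\,\omega\cdot h$, the inner sum is
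$$
W=\sum_{\substack{m\ge1\\ cm+d_\omega n\le X\text{ for all }\omega}}\bbe\big(f(cm+dn)\big),
$$
$$
f(q)=\sum_\omega(-1)^{|\omega|}\Big\{\rho(q+\tau_\omega)^{\lambda-1}+\sum_{t=1}^JA_t(d_\omega)(q+\tau_\omega)^{\lambda+t-1}\Big\}.
$$

\subsection{Nonvanishing of the differences}
Call $(c,d,h)$ \emph{good} if $h_1\cdots h_k\ne0$ and $\Delta Z_{Jt}(d)\ne0$ for $1\le t\le J$.

\begin{lem}\label{good}
All but $O(H^{3/2}T^k)$ triples are good. For a good triple, $\Delta Z_{Jt}(d)$ is rational and $|\Delta Z_{Jt}(d)|\gg1/H$.
\end{lem}

\begin{proof}
There are $O(H^2T^{k-1})$ triples with $h_1\cdots h_k=0$. Consider the others. Put $R=R_{N-t,t}$ and $\mu_1=R(N-t)(\ell_1^J-\ell_2^J)B_N/N$, a nonzero integer. By Thm.~\ref{integral}, $RcZ_{Jt}(d)$ is an integer. This proves the last assertion. The same theorem gives
$$
RcZ_{Jt}(d)\equiv\mu_1a^t+\mu_2d^{N-t}\pmod c
$$
with an integer $\mu_2$ independent of $d$. We have $\Delta(d^{N-t})=0$ because $k\ge N$, and $a$ is inverse to $d$ modulo $c$. So $\Delta Z_{Jt}(d)=0$ implies that $c$ divides the integer
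$$
\mu_1\Big(\prod_\omega d_\omega^{\,t}\Big)\sum_\omega(-1)^{|\omega|}d_\omega^{-t}.
$$
This integer is nonzero, since the $k$-th derivative of $x^{-t}$ has constant sign for $x>0$. It does not depend on $c$, and it is bounded by a power of $H$ depending on $N$ and $k$. By the divisor bound, each $(d,h)$ admits $O(H^{1/2})$ such $c$.
\end{proof}

\subsection{The sum over $m$}
We use van der Corput's derivative test (\cite[Thms.~5.9, 5.11, 5.13]{Titchmarsh}). Let $\nu\ge2$, and let $g$ be real and $\nu$ times continuously differentiable on an interval of length at most $X$. If $0<\mu\le|g^{(\nu)}|\le\Lambda\mu$ there, then the sum over the integers of the interval satisfies
\begin{equation}\label{vdc}
\sum_m\bbe(g(m))\ll_\nu\Lambda X\mu^{1/(2^\nu-2)}+X^{1-2^{2-\nu}}\mu^{-1/(2^\nu-2)}.
\end{equation}

\begin{lem}\label{inner}
For a good triple and $V/L^3\le n\le V$ we have $W\ll VH^{-1/6}$. In case (1) this holds if $\eta$ is small in terms of $N,\lambda$. In case (2) it holds if $X$ is large in terms of $H$ and $F$.
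\end{lem}

\begin{proof}
Suppose first that $\lambda$ is a positive integer. Then $f(cm+dn)$ is a polynomial in $m$ of degree $\zeta\ge1$, with leading coefficient $r_Jc^\lambda\Delta Z_{JJ}(d)$. This number is irrational, and for fixed $H$ it takes finitely many values. Weyl's estimate for polynomials is uniform in the lower coefficients (\cite[Sec.~8.2]{IK}), and it gives $W=o(V)$ as $X\to\infty$.

In the other cases put $\nu=\lceil\zeta\rceil+1$, so that $\nu\ge2$ and $1\le\nu-\zeta<2$. Let $\mathcal Q$ be the real interval spanned by the values $cm+dn$ in $W$. For $q\in\mathcal Q$, every $q+\tau_\omega$ obeys the bounds \eqref{ranges}. We claim that
\begin{equation}\label{derivative}
|f^{(\nu)}(q)|=X^{\zeta-\nu}H^{O(1)}
\end{equation}
for $q\in\mathcal Q$ outside $O(1)$ intervals of length $O(XH^{-1/6})$. Here both an upper and a lower bound are meant.

\smallskip
\emph{The case $\lambda=0$.} Now $\nu=J\ge2$ and $k=N$. The terms containing $A_t$ have degree less than $\nu$. By the mean value theorem for differences,
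$$
|f^{(\nu)}(q)|=|\rho|\,(k+\nu)!\ \xi^{-1-k-\nu}\prod_{e=1}^k|Mnh_e|
$$
for some $\xi\in[X/L^3,X]$. Each $|Mnh_e|$ is $XH^{O(1)}$. In $\rho$, the term containing $(n/c)^J$ has size $X^JH^{O(1)}$, and the others are at most $X^{J-1}H^{O(1)}$. So $|\rho|=X^JH^{O(1)}$ for small $\eta$, and \eqref{derivative} follows.

\smallskip
\emph{The case $\lambda\notin\{0,1,2,\dots\}$.} By \eqref{kill} we may delete the terms containing $\rho$ from $f$, at a cost $O(1)$ in $W$. We prove \eqref{derivative} for this new $f$. Put $\gamma_t=\prod_{e=1}^\nu(\lambda+t-e)$. Let $t_0=J$ if $\lambda\notin\FZ$, and $t_0=-\lambda$ otherwise. Then $1\le t_0\le J$, $\gamma_{t_0}\ne0$, and $\gamma_t=0$ for $t_0<t\le J$. Hence $f^{(\nu)}(q)=X^{J-t_0}q^{\lambda+t_0-1-\nu}G(q)$, where
$$
G(q)=\sum_{t=1}^{t_0}\gamma_t\sum_\omega(-1)^{|\omega|}\frac{A_t(d_\omega)}{X^{J-t}}\Big(\frac Xq\Big)^{t_0-t}\Big(1+\frac{\tau_\omega}q\Big)^{\lambda+t-1-\nu}.
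$$
By Lemma~\ref{good}, the term $j=J$ of $\Delta A_{t_0}(d)$ has size $X^{J-t_0}H^{O(1)}$. Any other term is at most $X^{J-t_0-1}H^{O(1)}$. So for small $\eta$ there is $C=C(N)$ with
$$
A_t(d_\omega)\ll X^{J-t}H^C,\qquad|\Delta A_{t_0}(d)|\gg X^{J-t_0}H^{-C}.
$$
In particular $G(q)\ll H^{C+N}$, which gives the upper bound in \eqref{derivative}.

Fix an integer $D_0=D_0(N)>12C+7N$. Replace each power of $1+\tau_\omega/q$ by the first $D_0$ terms of its binomial series. Since $\tau_\omega/q\ll H^{-1/3}$, this changes $G(q)$ by $O(H^{C+N-D_0/3})$. The result is a polynomial in $1/q$ of degree at most $D_0+N$, with constant term
$$
G_0=\gamma_{t_0}X^{t_0-J}\Delta A_{t_0}(d),\qquad |G_0|\gg H^{-C}.
$$
Factor it as $G_0\prod_e(1-q_e/q)$ with complex $q_e$. If $|q-q_e|\ge XH^{-1/6}$ for all $e$, its absolute value is $\gg H^{-C-(D_0+N)/6}$. By the choice of $D_0$ this dominates the error term. This proves \eqref{derivative}.

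\smallskip
Since $X/c\le V$, the excluded intervals account for $O(VH^{-1/6})$ values of $m$. On each of the $O(1)$ remaining intervals apply \eqref{vdc} to $g(m)=f(cm+dn)$, with $\mu=X^{\zeta-\nu}H^{O(1)}$ and $\Lambda=H^{O(1)}$. As
$$
0<\frac{\nu-\zeta}{2^\nu-2}<2^{2-\nu},
$$
the result is $\ll X^{1-\sigma}H^{O(1)}$ with $\sigma=\sigma(\zeta)>0$. For small $\eta$ this is $O(V/H)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{bound}]
Use $|W|\le V$ for the triples that are not good. By Lemmas~\ref{good} and \ref{inner}, the bracket in \eqref{reduction} is $O(H^{-1/6})$. Since $H^{2^{-k}/6}=L^5$, we get $\Sigma\ll X^2L^{-1}\log H$. Then \eqref{amplify} gives
$$
\sum_{q\le X}|K(q)|\ll X^2L^{-1/3}.
$$
In case (1), $L$ has the order of a fixed positive power of $X$. In case (2) the estimate holds for every large $H$ once $X$ is large enough, with a constant independent of $H$.
\end{proof}

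\subsection{Proof of Thm.~\ref{single}}
Let $K_{\mathbf h}(q)$ be the Weyl sum of the $\varphi(q)$ points at the integer frequency $\mathbf h=(u,v,(h_{ij}))$. Let $\pi(\mathbf h)$ be the product of the absolute values of the nonzero coordinates of $\mathbf h$. The Erd\H os--Tur\'an--Koksma inequality (\cite[Ch.~2]{KN}) states that for $Y\ge1$
$$
\varphi(q)D(q)\ll\frac{\varphi(q)}Y+\sum_{0<|\mathbf h|_\infty\le Y}\frac{|K_{\mathbf h}(q)|}{\pi(\mathbf h)}.
$$
If all $h_{ij}$ vanish, $K_{\mathbf h}(q)$ is a Kloosterman sum. It is $O(Y^{1/2}q^{1/2+\varepsilon})$ by Weil's bound (\cite[Cor.~11.12]{IK}).

Otherwise let $J$ be the largest value of $\max(i,j)$ among the pairs with $h_{ij}\ne0$. After replacing $p$ by $p'$ if necessary, $K_{\mathbf h}(q)$ is a sum $K(q)$ with $\lambda=\kappa-N+2$, in which $r_J$ is one of the nonzero numbers $h_{ij}r_{ij}$. For this pair, $\zeta=\kappa+1-\min(i,j)>0$. So Thm.~\ref{bound} applies. In case (1) take $Y$ to be a small power of $X$. In case (2) let $X\to\infty$ and then $Y\to\infty$. \qed

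\section{Generalized Dedekind sums at the critical exponent}

\subsection{Fractional moments}
The threshold $\kappa_0$ reflects the usual size of $s_{ij}$. Compare \cite{BD}, where limit laws are proved for related cotangent sums. We need only an upper bound.

\begin{lem}\label{moment}
Let $1\le i\le j$ and $1/j<\theta\le1$, with $i\theta\ne1$. Then
$$
\sums_{p\bmod q}|q^{i-1}s_{ij}(p,q)|^\theta\ll q^{\max(1,i\theta)}.
$$
Also $\sum_p^*|s(p,q)|\ll q\log^2q$.
\end{lem}

\begin{proof}
The sum $\sum_k\bar B_i(k/q)\bbe(bk/q)$ is $O(q^{1-i})$ if $q\mid b$, and $O(q^{1-i}\|b/q\|^{-i})$ otherwise. For $i\ge2$ this follows from the Fourier series of $\bar B_i$. For $i=1$ its absolute value is $0$ or $\frac12|\cot(\pi b/q)|$. Since $j\ge2$, the Fourier series of $\bar B_j$ converges absolutely, and inserting it gives
$$
|q^{i-1}s_{ij}(p,q)|^\theta\ll1+\sum_{n\ge1,\ q\nmid n}n^{-j\theta}\|np/q\|^{-i\theta}.
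$$
With $q_1=q/(n,q)$ we have
$$
\sums_{p\bmod q}\|np/q\|^{-i\theta}\le\frac q{q_1}\sum_{0<b<q_1}\|b/q_1\|^{-i\theta}\ll q^{\max(1,i\theta)},
$$
and $\sum n^{-j\theta}$ converges. The last assertion follows in the same way from the formula $s(p,q)=\frac1{4q}\sum_{0<n<q}\cot(\pi n/q)\cot(\pi np/q)$ of \cite{RG}.
\end{proof}

\subsection{The diagonal case}

\begin{prop}\label{diagonal}
Let $i\ge2$ and $\sigma(p,q)=q^{i-1}s_{ii}(p,q)$. For every real $r\ne0$,
$$
\sum_{q\le X}\ \sums_{p\bmod q}\bbe(r\sigma(p,q))=o(X^2).
$$
\end{prop}

\begin{proof}
Implied constants depend only on $i$ and $r$. Let $N=2i$ and
$$
E(m,n)=1+\sum_{t=1}^{i-1}|n^{t-1}s_{t,N-t}(m,n)|.
$$
Lemma~\ref{moment} with $\theta=1/i$ gives
\begin{equation}\label{E}
\sums_{m\bmod n}E(m,n)^{1/i}\ll n .
\end{equation}
Multiply Prop.~\ref{three} by $q^{1-i}$ and put $z=q/(cn)=m/n+d/c$. The terms of index $t$ become constant multiples of $c^{t-1}s_{N-t,t}(a,c)z^{t-i}$ and $n^{t-1}s_{t,N-t}(m,n)z^{t-i}$. Hence, for $z\ge1$ and with $\gamma=-B_N/\binom Ni\ne0$,
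\begin{equation}\label{cusp}
\sigma(p,q)=\sigma(a,c)+\sigma(m,n)+\gamma z^i+O\Big(\frac{E(a',c)+E(m,n)}z\Big).
\end{equation}

Consider the complex measures on $\FR/\FZ$ which give mass $X^{-2}\bbe(r\sigma(p,q))$ to each $p/q$ with $q\le X$. An interval of length $y$ contains at most $yX^2+X$ such fractions. So every weak limit as $X\to\infty$ has the form $\psi(x)\,dx$ with $|\psi|\le1$, and the masses of intervals converge along the same sequence. By compactness it suffices to show that $\int\psi=0$.

Let $A\ge4$ be an integer and fix a reduced fraction $a/c$. Since $a/c-p/q=1/(c^2z)$, the condition $A<z\le2A$ says that $p/q$ lies in
$$
I_{a/c}=\Big(\frac ac-\frac1{Ac^2},\ \frac ac-\frac1{2Ac^2}\Big].
$$
For these fractions $n\le Y:=X/(Ac)$. Fix $n$ and the class of $m$ modulo $n$. Then $\sigma(m,n)$ is fixed, and $z$ runs over $z_0,z_0+1,\dots$ with $z_0\in(A,A+1]$. The number of terms is $y_n+O(1)$, where the integer $0\le y_n\le A$ does not depend on the class of $m$. By \eqref{cusp}, \eqref{E} and $|\bbe(x)-1|\ll|x|^{1/i}$,
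\begin{equation}\label{local}
\Big|\sum_{\substack{p/q\in I_{a/c}\\q\le X}}\bbe(r\sigma(p,q))\Big|\le\sum_{n\le Y}\sum_{z_0}\Theta_{y_n}(z_0)+O\big(Y^2A^{1-1/i}E(a',c)^{1/i}\big),
\end{equation}
where $\Theta_y(z)=|\sum_{0\le e<y}\bbe(r\gamma(z+e)^i)|$. We include all classes of $m$ on the right, so that $z_0$ runs over $n$ equally spaced points of $(A,A+1]$.

For $e_1\ne e_2$, the function $(z+e_1)^i-(z+e_2)^i$ has a monotone derivative of size $\gg|e_1-e_2|$, because $i\ge2$. Integration by parts therefore gives $\int_A^{A+1}\Theta_y(z)^2dz\ll A\log A$ for $y\le A$. There are finitely many functions $\Theta_y$, and they are continuous. So the double sum on the right of \eqref{local} is $O(Y^2(A\log A)^{1/2})$ for large $X$. Dividing by $X^2|I_{a/c}|=AY^2/2$ and passing to the limit,
\begin{equation}\label{mean}
\frac1{|I_{a/c}|}\Big|\int_{I_{a/c}}\psi\Big|\ll A^{-1/i}(\log A)\,E(a',c)^{1/i}.
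\end{equation}

Let $g_Q$ be the average of the functions $|I_{a/c}|^{-1}\mathbf 1_{I_{a/c}}$ over the reduced $a/c\in\FR/\FZ$ with $Q<c\le2Q$. These intervals are disjoint since $A\ge4$, so $g_Q\ll A$. As Farey fractions are equidistributed, $g_Q\,dx\to dx$ weakly for $Q\to\infty$. Approximating $\psi$ in $L^1$ by continuous functions, we get $\int\psi g_Q\to\int\psi$. On the other hand, \eqref{mean} and \eqref{E} give $\int\psi g_Q\ll A^{-1/i}\log A$. Since $A$ is arbitrary, $\int\psi=0$.
\end{proof}

\subsection{Proof of Thm.~\ref{main}}
By Thm.~\ref{integral}, $R_{ij}q^{N-1}s_{ij}(p,q)$ is an integer. This settles the exceptional case of (1). The other cases with $\kappa>\kappa_0$ follow from Thm.~\ref{single} with $I=\{(i,j)\}$. If $\kappa=\kappa_0$ and $i=j\ge2$, apply Prop.~\ref{diagonal} to the nonzero integer multiples of $r$ and use Weyl's criterion. If $\kappa=0$ and $i=j=1$, the assertion is the theorem of \cite{Vardi}.

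For (2) we may assume $i\le j$. Let $0<\theta\le1$. If $rq^\kappa s_{ij}(p,q)$ is equidistributed, then the mean of $|rq^\kappa s_{ij}(p,q)|^\theta$ over the fractions with $q\le X$ has lower limit at least $\int_0^1\|x\|^\theta dx>0$. Take $\theta\in(1/j,1/i)$ if $i<j$, take $\theta$ slightly larger than $1/i$ if $i=j\ge2$, and take $\theta=1$ if $i=j=1$. By Lemma~\ref{moment}, the mean tends to $0$ when $\kappa<\kappa_0$. When $\kappa=\kappa_0$ and $i<j$ it is $O(|r|^\theta)$, which is too small if $|r|$ is small. This proves (2). \qed

\end{document}
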